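\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SN}{\mathbb N}
\newcommand{\SR}{\mathbb R}
\newcommand{\SC}{\mathbb C}
\newcommand{\SU}{\mathbb U}
\newcommand{\SD}{\mathbb D}

\numberwithin{equation}{section}

\begin{document}

\title[On multiplicative functions with small averages]{On the prime values of multiplicative functions with small averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koukoulopoulos proved a uniform theorem on the prime values of a completely multiplicative function $f$ with $|f|\le1$ and partial sums $O(x/(\log x)^A)$, where $A>2$: they cancel on average unless $f$ is close to some $\mu(n)n^{it}$. We deduce this theorem in a few pages from one sieve inequality and Plancherel's formula. The argument also raises the exponent in its main estimate to $A-2$, which is best possible.
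\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\SU$ be the closed unit disc. The averages of a multiplicative function $f:\SN\to\SU$ are governed by its proximity to certain model functions $g$, measured by
\[
\SD^2(f,g;y,x)=\sum_{y<p\le x}\frac{1-\Re(f(p)\overline{g(p)})}{p}.
\]
For instance, Hal\'asz \cite{Hal} showed that $f$ has mean value zero if $\SD(f(n),n^{it};1,\infty)=\infty$ for every real $t$. Estimates of Hal\'asz type save at most about one logarithm, whereas the M\"obius function and the non-principal Dirichlet characters save arbitrarily many. Koukoulopoulos \cite{K13} asked what such extra cancellation says about the numbers $f(p)$. His hypothesis is that
\begin{equation}\label{small}
\Big|\sum_{n\le x}f(n)\Big|\le\frac{x(\log Q)^{A-2}}{(\log x)^A}\qquad(x\ge Q),
\end{equation}
where $A>2$ is fixed and $Q\ge3$ acts as a conductor. By partial summation, the series $L(s,f)=\sum_nf(n)n^{-s}$ then converges to a continuous function on $\Re(s)\ge1$. The answer involves the quantities
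\[
Q_t=\exp\big\{2(1+|t|)^{\frac1{A-2}}\log Q\big\}
\]
and
\[
N(x;T)=\min_{|t|\le T,\ Q_t\le x}\big\{\log\log Q_t+\SD^2(f(n),\mu(n)n^{it};Q_t,x)\big\}.
\]
Our purpose is to give a short proof of his main theorem, in the following stronger form.

\begin{theorem}\label{main}
Let $A>2$ and $Q\ge3$, and suppose that \eqref{small} holds for the completely multiplicative function $f:\SN\to\SU$.
\begin{enumerate}
\item[(a)] If $x\ge Q^2$ and $T\ge1$, then
\[
\frac1x\sum_{p\le x}f(p)\log p\ll_A\Big(\frac{\log Q}{e^{N(x;T)}}\Big)^{A-2}+\frac1T.
\]
\item[(b)] If $t_0\in\SR$, $L(1+it_0,f)=0$ and $x\ge Q_{t_0}$, then
\[
\frac1x\sum_{p\le x}\big(1+\Re(f(p)p^{-it_0})\big)\log p\ll_A\Big(\frac{\log Q_{t_0}}{\log x}\Big)^{A-2}
\]
and
\[
\frac1x\sum_{p\le x}\big|1+f(p)p^{-it_0}\big|\log p\ll_A\Big(\frac{\log Q_{t_0}}{\log x}\Big)^{\frac{A-2}2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is \cite[Theorem 1.2(b)]{K13}; we use the numbering of the arXiv version. In \cite[Theorem 1.2(a)]{K13} the first term of the bound is
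\[
(N(x;T)-\log\log Q)^2\Big(\frac{\log Q}{e^{N(x;T)}}\Big)^{B},
\qquad
B=\begin{cases}
(A-2)/(2A-2)&(2<A<3),\\
3(A-2)/(2A-2)&(3\le A<4),\\
2A/3-2&(A\ge4).
\end{cases}
\]
That estimate follows from part (a), because $B<A-2$ and $N(x;T)\ge\log\log Q+\log2$.
\end{remark}

\begin{remark}
No exponent larger than $A-2$ is admissible in part (a). Let $\gamma\ge2$, $T=\gamma^2$ and $f(n)=(-1)^{\Omega(n)}n^{i\gamma}$. By the prime number theorem, \eqref{small} holds for some $Q=Q(A,\gamma)$, and the modulus of the left side of (a) tends to $1/|1+i\gamma|$ as $x\to\infty$. The distance in the definition of $N(x;T)$ tends to infinity uniformly for $|t|\le T$ with $|t-\gamma|\ge1$, and the remaining $t$ have $\log Q_t\ge\gamma^{1/(A-2)}\log Q$. So part (a) with an exponent $B>0$ implies that $\gamma^{-1}\ll\gamma^{-B/(A-2)}+\gamma^{-2}$ for all $\gamma\ge2$, which forces $B\le A-2$.
\end{remark}

There has been further work on this problem for divisor-bounded functions. Koukoulopoulos and Soundararajan \cite{KS} found a simple argument which, in the present setting, needs $A>3$ in general and has constants depending on $f$. Sachpazis \cite{S} reached the full range of $A$, again without uniformity in $f$. Uniform results for the logarithmic sums $\sum\Re(f(p))/p$, with arguments much simpler than those of \cite{K13}, are given in \cite[Theorem 22.5]{K19} for twisted characters and in \cite{K26} in general. For the uniform estimates on $\sum_{p\le x}f(p)\log p$ considered here, the only earlier proof that we know is the original one.

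Apart from basic Fourier analysis, we use the estimates of Chebyshev and Mertens, the Brun--Titchmarsh inequality and the fundamental lemma of the sieve. The proof needs no bound for $\zeta$ and no form of the prime number theorem. It also dispenses with the two structure theorems \cite[Theorems 2.1 and 2.2]{K13} on which the original proof rests. We do not reprove those, nor the results of \cite{K13} on functions with power cancellation.

\subsection{Notation}
From now on $f$, $A$ and $Q$ are as in Theorem \ref{main}, and implied constants depend at most on $A$. We put
\[
k=\lfloor A\rfloor-1,\qquad\text{so that}\qquad k\ge1\quad\text{and}\quad A-2<k\le A-1,
\]
and we always abbreviate $X=\log x$ and $\ell=\log y$. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$ and $P^-(1)=\infty$. Let $1_y$ be the indicator function of the integers with $P^-(n)>y$, and let $f_y=f\cdot1_y$. We write $L(s)=L(s,f)$ and
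\[
L_y(s)=L(s)\prod_{p\le y}\Big(1-\frac{f(p)}{p^s}\Big)=1+\sum_{n>y}\frac{f_y(n)}{n^s}.
\]
As usual, $\Lambda$ is von Mangoldt's function and $*$ is Dirichlet convolution. The Fourier transform is $\widehat h(t)=\int_\SR h(u)e^{-itu}du$, and $\|\cdot\|_r$ is the norm of $L^r(\SR)$.

\subsection{Overview of the argument}
As in \cite{K13}, we remove the primes up to some $y$ and study $L_y$. The difference is that we sieve in short intervals. If $\log y\ge2\tau^{1/(A-2)}\log Q$, then \eqref{small} bounds the average of $f_y$ over an interval of relative length $1/\tau$ by $(\log y)^{A-1}/(\log x)^A$, with no loss in $\tau$. This yields an inequality for sums of $f_y$ against an arbitrary test function (Lemma \ref{key}), and all later estimates use \eqref{small} through it.

For part (a), we cut Perron's integral for $L'/L$ into pieces of height $\tau=1,2,4,\dots$ and choose a separate $y$ for each piece, large enough that $|L_y|\gg1$ throughout. There is then no need to know how often $L$ is small. The lower bound comes from the mean value theorem, as in \cite[Theorem 22.5]{K19} and \cite[Section 3]{K26}. In the product $L_y'\cdot(1/L_y)$ we expand only the first factor and regard the Fourier transform of the second as a test function. It decays because $1/L_y$ has $k$ derivatives of controlled mean square. Differentiating a reciprocal in place of shifting a contour is the idea of \cite[pp.~40--42]{IK} that also drives \cite{K13}, and the passage from $L^2$ to $L^1$ is that of the Carlson--Beurling inequality. The link between short intervals and mean squares goes back to Gallagher \cite{G}; see also \cite{GHS}.

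For part (b), we keep the observation that $1*f*1*\overline f\ge0$, which \cite{K13} attributes to Granville and a referee. In \cite{K13,KS} this convolution is summed by the hyperbola method, which calls for a bound on $\sum|1+f(p)|/p$. We note that positivity allows a smoothed sum instead. That sum is the additive convolution of four summatory functions, and it can be estimated at once.

\subsection{Outline of the paper}
Section \ref{sec-sieve} contains the sieve inequality and the upper bounds for $L_y$, and Section \ref{sec-dist} the lower bound. Part (b) of the theorem is proved in Section \ref{sec-b} and part (a) in Section \ref{sec-a}.

\section{Bounds for sifted sums and for the derivatives of $L_y(s)$}\label{sec-sieve}

We use the fundamental lemma of the sieve in the following form.

\begin{lemma}\label{fund}
Let $y\ge2$, $D\ge\sqrt y$ and $V=\prod_{p\le y}(1-1/p)$. There are weights $\lambda^\pm(d)\in[-1,1]$, vanishing unless $d\le D$ and $P^+(d)\le y$, such that
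\[
\lambda^-*1\le1_y\le\lambda^+*1
\qquad\text{and}\qquad
\sum_d\frac{\lambda^\pm(d)}d=V+O\Big(\frac{D^{-1/\ell}}{\ell}\Big).
\]
\end{lemma}

For $D\ge y^2$ this is the usual statement; see \cite[Theorem 19.1]{K19} or \cite[Fundamental Lemma 6.3]{IK}. For smaller $D$ the error term has the size of $V$, so we may take $\lambda^-=0$ and let $\lambda^+$ be the upper weight of level $D$ for the primes up to $\sqrt D$.

Choosing $D=e^{u/2}$, we see that
\begin{equation}\label{rough}
e^{-u}\sum_{n\le e^u}1_y(n)-V\ll\frac{e^{-u/(2\ell)}}{\ell}+e^{-u/2}\ll\frac{\ell^{A-1}}{u^A}\qquad(u\ge\ell).
\end{equation}
Our estimates for $f_y$ hold under the condition
\begin{equation}\label{cond}
\tau\ge1,\qquad \ell=\log y\ge2\tau^{\frac1{A-2}}\log Q.
\end{equation}
It implies that $y\ge Q^2$ and $1\le(\log Q)^{A-2}\le\ell^{A-2}/\tau$. Note that it is satisfied by $\tau=1+|t|$ and $y=Q_t$.

\begin{lemma}\label{key}
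Assume \eqref{cond}. If $w:\SR\to\SC$ is continuously differentiable and $z\ge y$, then
\[
\sum_{y<n\le z}\frac{f_y(n)}n\,w(\log n)\ll\int_\ell^{1+\log z}\Big(|w(u)|+\frac{|w'(u)|}\tau\Big)\frac{\ell^{A-1}}{u^A}\,du.
\]
\end{lemma}

\begin{proof}
Let $v\ge\ell$ and let $I$ be a subinterval of $(e^v,e^{v+1/\tau}]$, so that its length is $|I|\ll e^v/\tau$. Take $D=e^{v/2}$ in Lemma \ref{fund}. Replacing $1_y$ by $\lambda^+*1$ makes an error of at most $(\lambda^+-\lambda^-)*1$. As $f$ is completely multiplicative and $|f|\le1$, it follows that
\[
\Big|\sum_{n\in I}f_y(n)\Big|\le\sum_{\substack{d\le D\\P^+(d)\le y}}\Big|\sum_{m:\,dm\in I}f(m)\Big|+|I|\sum_d\frac{\lambda^+(d)-\lambda^-(d)}d+O(D).
\]
We may apply \eqref{small} at both ends of the sum over $m$, since $e^v/d\ge e^{v/2}\ge Q$. Using also $\sum_{P^+(d)\le y}1/d\ll\ell$ and \eqref{cond}, we get
\[
e^{-v}\sum_{n\in I}f_y(n)\ll\frac{\ell(\log Q)^{A-2}}{v^A}+\frac{e^{-v/(2\ell)}}{\tau\ell}+e^{-v/2}\ll\frac{\ell^{A-1}}{\tau v^A}.
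\]
By partial summation, the terms of the lemma with $\log n\in J=(v,v+1/\tau]$ therefore contribute
\[
\ll\frac{\ell^{A-1}}{\tau v^A}\Big(\sup_J|w|+\int_J|w'|\Big)
\ll\int_J\Big(|w(u)|+\frac{|w'(u)|}\tau\Big)\frac{\ell^{A-1}}{u^A}\,du,
\]
because $\sup_J|w|\le\int_J(\tau|w|+|w'|)$. Now add these bounds for $v=\ell,\ \ell+1/\tau,\ \ell+2/\tau,\dots$ with $v<\log z$.
\end{proof}

Let $1<\sigma\le2$, let $0\le j\le k$, and let $h$ be bounded and continuously differentiable. Taking $w(u)=u^je^{(1-\sigma)u}h(u)$ and letting $z\to\infty$, we obtain
\begin{equation}\label{test}
\sum_{n>y}\frac{f_y(n)(\log n)^j}{n^\sigma}\,h(\log n)\ll\int_\ell^\infty\Big(|h(u)|+\frac{|h'(u)|}\tau\Big)\frac{\ell^{A-1}}{u^{A-j}}\,du.
\end{equation}

\begin{lemma}\label{der}
Assume \eqref{cond}, and let $1<\sigma\le2$.
\begin{enumerate}
\item[(a)] If $0\le j<A-1$ and $|t|\le\tau$, then $L_y^{(j)}(\sigma+it)\ll\ell^j$.
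\item[(b)] If $0\le j\le k$, then $\displaystyle\int_{-\tau}^\tau|(L_y-1)^{(j)}(\sigma+it)|^2dt\ll\ell^{2j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $h(u)=e^{-itu}$ in \eqref{test}. For (b), let $\psi$ be supported on $[-\tau,\tau]$ with $\|\psi\|_2=1$, and take $h=\widehat\psi$. Plancherel's formula gives $\|h\|_2+\|h'\|_2/\tau\ll1$. So \eqref{test} and the Cauchy--Schwarz inequality yield
\[
\int_{-\tau}^\tau(L_y-1)^{(j)}(\sigma+it)\psi(t)\,dt\ll\ell^{A-1}\Big(\int_\ell^\infty\frac{du}{u^{2A-2j}}\Big)^{1/2}\ll\ell^{j-1/2},
\]
and (b) follows on taking the supremum over $\psi$.
\end{proof}

\section{Distances and a lower bound for $L_y(s)$}\label{sec-dist}

Distances are tied to Dirichlet series by the familiar relation
\begin{equation}\label{euler}
\log\Big|L_z\Big(1+\frac1{\log w}+it\Big)\Big|=\sum_{z<p\le w}\frac{\Re(f(p)p^{-it})}p+O(1)\qquad(w\ge z\ge2),
\end{equation}
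which in this form is due to Granville and Soundararajan. To verify it, take logarithms in the Euler product and note that $\sum_{p>w}p^{-1-1/\log w}$ and $\sum_{p\le w}(1-p^{-1/\log w})/p$ are bounded, by Chebyshev's estimate.

Let $x\ge Q^2$ and $T\ge1$, and put
\begin{equation}\label{Rdef}
\sigma=1+\frac1X,\qquad R=\frac{e^{N(x;T)}}{\log Q}.
\end{equation}
By \eqref{euler} and Mertens' estimate, whenever $|t|\le T$ and $Q_t\le x$ we have
\begin{equation}\label{lower0}
|L_{Q_t}(\sigma+it)|\asymp\frac{\log Q_t}X\exp\big\{\SD^2(f(n),\mu(n)n^{it};Q_t,x)\big\}\ge\frac{R\log Q}X.
\end{equation}
The case $t=0$ and Lemma \ref{der}(a) show that $R\log Q\ll X$. We may thus fix a constant $C=C(A)$ for which
\begin{equation}\label{Cdef}
CX/R\ge2^{1+\frac1{A-2}}\log Q.
\end{equation}

\begin{lemma}\label{lower}
Let $1\le\tau\le\min\{T,(R/(2C))^{A-2}\}$, and define $y$ by
\[
\frac{\log y}{\log x}=\frac{C\tau^{\frac1{A-2}}}R.
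\]
Then $y\le\sqrt x$, condition \eqref{cond} holds, and $|L_y(\sigma+it)|\gg1$ for $|t|\le\tau$.
\end{lemma}

\begin{proof}
The upper bound for $\tau$ gives $y\le\sqrt x$. By \eqref{Cdef}, we have $\ell\ge2(2\tau)^{1/(A-2)}\log Q$. Hence \eqref{cond} holds, and $Q_t\le y$ for $|t|\le\tau$. Fix such a $t$. Since $A>2$, Lemma \ref{der}(a) gives $L_{Q_t}'(\xi+it)\ll\log Q_t$ for $1<\xi\le2$. Integrating over $\xi$ and using \eqref{lower0}, we find that
\[
L_{Q_t}(1+1/\ell+it)-L_{Q_t}(\sigma+it)\ll\frac{\log Q_t}\ell\ll\frac{R\log Q}X\ll|L_{Q_t}(\sigma+it)|.
\]
Three applications of \eqref{euler} now give
\[
|L_y(\sigma+it)|\asymp\frac{|L_{Q_t}(\sigma+it)|}{|L_{Q_t}(1+1/\ell+it)|}\gg1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}: the case of a zero at $1+it_0$}\label{sec-b}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\tau=1+|t_0|$, $y=Q_{t_0}$ and $g(n)=f_y(n)n^{-it_0}$. For $u>0$, set
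\[
\alpha(u)=e^{-u}\sum_{n\le e^u}g(n),\qquad\beta(u)=e^{-u}\sum_{n\le e^u}1_y(n).
\]
Both functions equal $e^{-u}$ when $u\le\ell$. Lemma \ref{key} with $w(v)=e^{(1-it_0)v}$ and $z=e^u$, together with \eqref{rough}, shows that
\begin{equation}\label{ab}
|\alpha(u)|+|\beta(u)-V|\ll\frac{\ell^{A-1}}{u^A}\qquad(u\ge\ell).
\end{equation}
In particular, $\alpha$ is integrable, and the hypothesis $L(1+it_0)=0$ gives
\begin{equation}\label{zero}
\int_0^\infty\alpha(u)\,du=\lim_{\delta\to0^+}\int_0^\infty\alpha(u)e^{-\delta u}du=\lim_{\delta\to0^+}\frac{L_y(1+\delta+it_0)}{1+\delta}=0.
\end{equation}

Say that a function $F$ on $(0,\infty)$ is \emph{small} if
\[
\int_0^\infty|F(u)|\,du\ll1\qquad\text{and}\qquad F(u)\ll\frac{\ell^{A-2}}{u^{A-1}}\quad(u>0).
\]
If $F$ and $G$ are small, then so is $(F\star G)(u)=\int_0^uF(v)G(u-v)\,dv$, because one of $v$ and $u-v$ is at least $u/2$. The functions $\alpha$ and $\beta-V$ are small, by \eqref{ab} and the bound $V\ll1/\ell$. The function $V\int_0^u\alpha$ is small too: it is $O(1/\ell)$ for $u\le\ell$, while for $u\ge\ell$ relation \eqref{zero} turns it into $-V\int_u^\infty\alpha\ll\ell^{A-2}/u^{A-1}$, and $A>2$. Hence
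\[
(\alpha\star\beta)(u)=(\alpha\star(\beta-V))(u)+V\int_0^u\alpha
\]
is small, and so is
\begin{equation}\label{four}
(\alpha\star\beta\star\overline\alpha\star\beta)(u)=\frac{e^{-u}}6\sum_{n\le e^u}b(n)(u-\log n)^3,\qquad b=g*1_y*\overline g*1_y.
\end{equation}
Here we used that the fourfold additive convolution of the constant function $1$ is $u^3/6$.

The Dirichlet series of $b$ is the exponential of
\[
\sum_{p>y}\sum_{r\ge1}\frac{2+2\Re(g(p)^r)}{rp^{rs}},
\]
so $b(n)\ge0$ for all $n$, and $b(p)=2+2\Re(g(p))$ for $p>y$. Taking $u=X+1$ in \eqref{four} and keeping only the primes in $(y,x]$, we conclude that
\[
\frac1x\sum_{y<p\le x}\big(1+\Re(f(p)p^{-it_0})\big)\log p\ll X\cdot\frac{\ell^{A-2}}{X^{A-1}}=\Big(\frac\ell X\Big)^{A-2}.
\]
The primes $p\le y$ add $O(y/x)$, and $y/x\le e^{1-X/\ell}\ll(\ell/X)^{A-2}$. This proves the first estimate. The second follows from it by the Cauchy--Schwarz inequality, as $|1+z|^2\le2+2\Re(z)$ on $\SU$.
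\end{proof}

\section{Proof of Theorem \ref{main}: cancellation over the primes}\label{sec-a}

\subsection{A preliminary estimate}
By a \emph{bump} we mean a smooth function $W:\SR\to\SC$, supported on $[-1,1]$, with $W^{(j)}\ll1$ for $0\le j\le k+2$.

\begin{prop}\label{piece}
Assume \eqref{cond}, let $x\ge y^2$ and $\sigma=1+1/X$, and suppose that $|L_y(\sigma+it)|\gg1$ for $|t|\le\tau$. Then every bump $W$ satisfies
\[
\int_\SR\frac{L'}L(\sigma+it)\,W(t/\tau)\,x^{it}dt\ll\Big(\frac{\log y}{\log x}\Big)^k.
\]
\end{prop}

\begin{proof}
Define
\[
K(v)=\int_\SR W(t/\tau)e^{itv}dt,\qquad m(v)=\int_\SR\frac{W(t/\tau)}{L_y(\sigma+it)}\,e^{itv}dt,\qquad\omega(v)=\Big(1+\frac{|v|}\ell\Big)^k.
\]
Integration by parts gives $K(v)\ll\tau(1+\tau|v|)^{-k-2}$. We claim that
\begin{equation}\label{norms}
\|\omega K\|_1\ll1\qquad\text{and}\qquad\|\omega(m-K)\|_2\ll\ell^{-1/2}.
\end{equation}
The first bound is immediate, since $\tau\ge1/\ell$. For the second, we start from
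\begin{equation}\label{inverse}
\int_{-\tau}^\tau\big|(1/L_y-1)^{(j)}(\sigma+it)\big|^2dt\ll\ell^{2j-1}\qquad(0\le j\le k).
\end{equation}
When $j=0$, this follows from Lemma \ref{der}(b), as $1/L_y-1\ll|L_y-1|$. When $j\ge1$, the derivative is a linear combination of terms $L_y^{(j_1)}\cdots L_y^{(j_r)}/L_y^{r+1}$ with all $j_i\ge1$ and $j_1+\cdots+j_r=j$. We bound the first factor in mean square by Lemma \ref{der}(b). Any other factor has order at most $k-1<A-1$, so Lemma \ref{der}(a) bounds it pointwise. This proves \eqref{inverse}.

Now let $H(t)=W(t/\tau)(1/L_y(\sigma+it)-1)$, so that $(m-K)(v)=\widehat H(-v)$. By \eqref{inverse} and Leibniz's rule, $\|H\|_2\ll\ell^{-1/2}$ and $\|H^{(k)}\|_2\ll\ell^{k-1/2}$. Plancherel's formula then gives
\[
\|\omega(m-K)\|_2\ll\|H\|_2+\ell^{-k}\|H^{(k)}\|_2\ll\ell^{-1/2},
\]
and \eqref{norms} is established.

Next, the identity
\[
-\frac{L'}L(s)=\sum_{P^+(n)\le y}\frac{f(n)\Lambda(n)}{n^s}+\frac1{L_y(s)}\sum_{n>y}\frac{f_y(n)\log n}{n^s}
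\]
shows that the integral in the proposition equals $-S_1-S_2$, where
\[
S_1=\sum_{P^+(n)\le y}\frac{f(n)\Lambda(n)}{n^\sigma}K(X-\log n),\qquad S_2=\sum_{n>y}\frac{f_y(n)\log n}{n^\sigma}\,m(X-\log n).
\]
In $S_1$, the terms with $n\le\sqrt x$ have $K(X-\log n)\ll X^{-k-2}$ and contribute $O(X^{-k-1})$. The other terms come from squares and higher powers of primes, because $y\le\sqrt x$, so they contribute $O(\tau x^{-1/5})$. Since $\tau\le\ell^{A-2}\le X^{A-2}$, we get $S_1\ll X^{-k}$.

To $S_2$ we apply \eqref{test} with $j=1$ and $h(u)=m(X-u)$. As $(\ell/u)^{A-1}\ll1/\omega(u)$ for $u\ge\ell$, the result is
\[
S_2\ll\int_\SR\frac{|m(v)|+|m'(v)|/\tau}{\omega(X-v)}\,dv.
\]
The function $m'/\tau$ is obtained from $m$ by replacing $W(t)$ with the bump $itW(t)$, so it is enough to treat the term $|m(v)|$. One of $|v|$ and $|X-v|$ is at least $X/2$, whence $\omega(X)\ll\omega(v)+\omega(X-v)$. In other words,
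\[
\frac{\omega(X)}{\omega(X-v)}\ll\omega(v)\nu(v),\qquad\text{where}\quad\nu(v)=\frac1{\omega(v)}+\frac1{\omega(X-v)}.
\]
We have $\nu\le2$, and $\|\nu\|_2\ll\ell^{1/2}$ because $k\ge1$. So \eqref{norms} gives
\[
\omega(X)\int_\SR\frac{|m(v)|}{\omega(X-v)}\,dv\ll\|\omega K\|_1+\ell^{1/2}\|\omega(m-K)\|_2\ll1.
\]
Thus $S_2\ll1/\omega(X)\le(\ell/X)^k$, as required.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\sigma$, $R$ and $C$ be as in \eqref{Rdef} and \eqref{Cdef}. The bound to be proved is $O(R^{2-A}+1/T)$. If $R<2C$, it follows from Chebyshev's estimate. Otherwise, let $\tau_0$ be the largest of $1,2,4,\dots$ that does not exceed $\min\{T,(R/(2C))^{A-2}\}$. Since $R\ll X$, we have
\begin{equation}\label{errors}
1/\tau_0+x^{-1/3}\ll R^{2-A}+1/T.
\end{equation}

We use a smoothed Perron formula, as in \cite{KS}. The function
\[
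\Psi(u)=e^{-\sigma u}\sum_{n\le e^u}f(n)\Lambda(n)\qquad(u\in\SR)
\]
is bounded and integrable, and it satisfies
\[
\widehat\Psi(t)=-\frac{(L'/L)(\sigma+it)}{\sigma+it}
\qquad\text{and}\qquad
\frac1x\sum_{p\le x}f(p)\log p=e\Psi(X)+O(x^{-1/2}).
\]
The Brun--Titchmarsh inequality implies that $\sum_{z<n\le z+h}\Lambda(n)\ll h+z^{2/3}$ for $z\ge1$ and $h\ge0$. Hence $\Psi(X+v)-\Psi(X)\ll|v|+x^{-1/3}$ for $|v|\le1$, and the same bound is trivial for $|v|>1$. Fix a smooth function $\phi$ that is supported on $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. Then $\int\widehat\phi=2\pi$, and so
\begin{equation}\label{perron}
\begin{split}
\int_\SR\widehat\Psi(t)\phi(t/\tau_0)x^{it}dt&=\int_\SR\Psi(X+v/\tau_0)\widehat\phi(v)\,dv\\
&=2\pi\Psi(X)+O(1/\tau_0+x^{-1/3}).
\end{split}
\end{equation}

It remains to bound the left side. With $\tau$ running over $1,2,4,\dots,\tau_0$, telescoping gives
\[
\frac{\phi(t/\tau_0)}{\sigma+it}=\sum_\tau\frac{W_\tau(t/\tau)}\tau,
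\]
where
\[
W_1(t)=\frac{\phi(t)}{\sigma+it}\qquad\text{and}\qquad W_\tau(t)=\frac{\phi(t)-\phi(2t)}{\sigma/\tau+it}\quad(\tau\ge2).
\]
These functions are bumps, uniformly in $\tau$ and $\sigma$, because $\phi(t)-\phi(2t)$ vanishes for $|t|\le1/4$. For each $\tau$ we apply Proposition \ref{piece} with the value of $y$ provided by Lemma \ref{lower}. The left side of \eqref{perron} is therefore
\[
\ll\sum_\tau\frac1\tau\Big(\frac{\tau^{\frac1{A-2}}}R\Big)^k\ll\frac{\tau_0^{\frac k{A-2}-1}}{R^k}\ll R^{2-A},
\]
since $k>A-2$ and $\tau_0\ll R^{A-2}$. In view of \eqref{errors} and \eqref{perron}, the proof is complete.
\end{proof}

\begin{thebibliography}{GHS19}

\bibitem[Ga70]{G}
P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem[GHS19]{GHS}
A. Granville, A. J. Harper and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155} (2019), 126--163.

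\bibitem[Ha68]{Hal}
G. Hal\'asz, \emph{\"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen}, Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 365--403.

\bibitem[IK04]{IK}
H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, Providence, RI, 2004.

\bibitem[Ko13]{K13}
D. Koukoulopoulos, \emph{On multiplicative functions which are small on average}, Geom. Funct. Anal. \textbf{23} (2013), 1569--1630; arXiv:1111.2659.

\bibitem[Ko19]{K19}
D. Koukoulopoulos, \emph{The distribution of prime numbers}, Grad. Stud. Math. \textbf{203}, Amer. Math. Soc., Providence, RI, 2019.

\bibitem[Ko26]{K26}
D. Koukoulopoulos, \emph{A logarithmic structure theorem for multiplicative functions with small partial sums}, preprint (2026), arXiv:2605.01412.

\bibitem[KS20]{KS}
D. Koukoulopoulos and K. Soundararajan, \emph{The structure of multiplicative functions with small partial sums}, Discrete Anal. 2020, Paper No. 6, 19 pp.

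\bibitem[Sa24]{S}
S. Sachpazis, \emph{On multiplicative functions with small partial sums}, Int. Math. Res. Not. IMRN (2024), 2937--2964.

\end{thebibliography}

\end{document}
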